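\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Twist}{Moser's twist theorem}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{A short proof of the Burns--Paternain theorem on counting geodesics and topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed Riemannian manifold, let $n_T(p,q)$ count the geodesic arcs from $p$ to $q$ of length at most $T$, and let $h_{top}$ be the topological entropy of the geodesic flow. Answering questions of Ma\~n\'e, Burns and Paternain found an open set of metrics on the two-sphere such that the pairs $(p,q)$ with
\[\limsup_{T\to\infty}\frac1T\log n_T(p,q)<h_{top}\]
form a set of positive measure.

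We give a short proof of their theorem, based on a different example: a thin ripple on a flat cylinder closed by two caps. Apart from Moser's twist theorem, the argument is elementary. It also shows that these pairs can fill as large a proportion of $S^2\times S^2$ as we wish.
\end{abstract}

\section{\em Introduction}

Consider a closed connected manifold $M$ with a Riemannian metric $g$. All metrics in this paper are $C^\infty$, and the space of metrics has the $C^\infty$ topology. We write $\pi:SM\to M$ for the unit tangent bundle, $S_p$ for its fibre over $p$, and $\phi_t$ for the geodesic flow. The topological entropy of $\phi_t$ is $h_{top}$, and its entropy relative to $S_p$ is $h_{top}(S_p)$. Let $n_T(p,q)$ be the number of geodesic arcs from $p$ to $q$ of length at most $T$, and put
\[\sigma(p,q)=\limsup_{T\to\infty}\frac1T\log n_T(p,q),\qquad
\sigma_p=\limsup_{T\to\infty}\frac1T\log\int_M n_T(p,q)\,dq .\]

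Berger and Bott \cite{BB} expressed the last integral in terms of Jacobi fields. Paternain \cite{P} combined their formula with Yomdin's theorem \cite{Y} to show that $\sigma_p\le h_{top}$ for every $p$. Ma\~n\'e \cite{M} proved that the average of $n_T$ over both endpoints has exponential growth rate exactly $h_{top}$. He also noted that $\sigma(p,q)\le\sigma_p$ for almost every $q$, and asked whether the averaging is needed.

\medskip
\noindent{\bf Question I.} {\em Does $T^{-1}\log n_T(p,q)$ tend to $h_{top}$ for almost every pair $(p,q)$?}

\medskip
\noindent{\bf Question II.} {\em Does it do so for a generic metric on a surface?}

\medskip
Burns and Paternain \cite[Theorem 4.5 and the remarks after it]{BP} showed that both answers are negative. They constructed a nonempty open set of metrics on $S^2$ for which $\sigma_p<h_{top}$ and $h_{top}(S_p)<h_{top}$ at all points $p$ of a nonempty open set.

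Their proof, the only one we know of, starts from a surface of revolution with a hyperbolic closed geodesic. They split its separatrices by Donnay's method \cite{D} to get a horseshoe. Then they insert a cylinder whose length tends to infinity and apply Moser's twist theorem to a rescaled return map, which keeps the geodesics through $p$ away from the horseshoe. Finally they estimate Lyapunov exponents, pass to entropy by Ruelle's inequality and the variational principle, and pass from entropy to $\sigma_p$ by Yomdin's theorem.

Our aim is a simpler proof. Of the tools just listed we keep only Moser's theorem. For each $\eta\in(0,1/2)$ we obtain a nonempty open set of metrics on $S^2$ such that
\[\sigma_p\le\eta,\qquad h_{top}(S_p)\le\eta,\qquad h_{top}>1/2\]
for every $p$ outside a neighbourhood of an equatorial band.

Here is the idea. Close a flat cylinder with two caps, and change its metric from $dr^2+d\theta^2$ to
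\[dr^2+\frac{d\theta^2}{w},\qquad w=1-2\ep^2V(r/\ep,\theta),\]
where $V$ is a fixed function of compact support. Geodesics that run {\em along} this ripple obey, in the variable $x=r/\ep$ and in the limit $\ep\to0$, Newton's equation $\ddot x=V_x(x,t)$. We are free to choose $V$, so we can write down a horseshoe whose entropy stays away from zero as $\ep\to0$. Geodesics that run {\em across} the ripple can be parametrized by $r$, and their equations then contain no $r$-derivative of $w$. Their return map therefore converges in the $C^\infty$ topology to an integrable one, although the metrics do not even converge in the $C^2$ topology.

Section 2 bounds $n_T$ by the derivative of the flow. Section 3 defines the metrics and treats the geodesics along the ripple. Section 4 treats the geodesics across it and concludes the proof.

Several ingredients are borrowed. The plan of perturbing a flat part of a surface of revolution, preserving the meridians, and fencing off a horseshoe by invariant circles is that of \cite{BP}. The weighted norm in Lemma \ref{slow} is a discrete form of a device of Manning \cite{Ma}, also used there. The horseshoe is the one Devaney and Nitecki \cite{DN} found in the H\'enon map. We detect it by stretching paths, in the manner of Kennedy and Yorke \cite{KY} and of Papini and Zanolin (see \cite{Pi}), and we realize the map by the familiar model of a periodically kicked particle. Near the round sphere, prescribed return maps have recently been realized exactly, by Nash--Moser methods \cite{C,LLUZ}. For us a rough $C^0$ approximation is enough.

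\section{\em An upper bound for the function $n_T(p,q)$}

Let $M$ be a closed surface and give $SM$ the Sasaki metric. The following proposition is standard. Its proof repeats the arguments of Berger--Bott and Ma\~n\'e mentioned above.

\begin{Proposition}\label{count}
Let $p\in M$ and $C,\eta>0$. Suppose that $\|d\phi_t(v)\|\le Ce^{\eta t}$ for all $v\in S_p$ and $t\ge0$. Then $h_{top}(S_p)\le\eta$, and
\[\sigma(p,q)\le\sigma_p\le\eta\quad\text{for almost every } q\in M.\]
\end{Proposition}

\begin{proof}
For fixed $\delta>0$, a set of $O(e^{\eta T})$ equally spaced points of the circle $S_p$ is $(T,\delta)$-spanning for $S_p$. Hence $h_{top}(S_p)\le\eta$.

Under the map $(t,v)\mapsto\pi\phi_t(v)$ from $(0,T]\times S_p$ to $M$, the point $q$ has $n_T(p,q)$ preimages. The Jacobian is at most $Ce^{\eta t}$, so the area formula gives
\[\int_M n_T(p,q)\,dq\le2\pi C\int_0^Te^{\eta t}\,dt.\]
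Thus $\sigma_p\le\eta$. If $s>\sigma_p$, the function $\sum_{k\ge1}e^{-sk}n_k(p,q)$ of $q$ is integrable, hence finite almost everywhere. As $n_T$ is nondecreasing in $T$, we get $\sigma(p,q)\le s$ for almost every $q$. Now let $s$ decrease to $\sigma_p$ along a sequence.
\end{proof}

\section{\em Examples with positive entropy}

Let $\T=\R/\mathbb Z$. We use the H\'enon map and the two rectangles
\[H(x,y)=(2x^2-10-y,\;x),\qquad Q_\pm=\{1\le\pm x\le3,\ |y|\le4\}.\]
Put $Q=Q_+\cup Q_-$.

\begin{Lemma}\label{henon}
Let $\Phi:Q\to\R^2$ be continuous, with $|\Phi-H|<1$. For any signs $s_0,\dots,s_n$ there is a point $z$ such that $\Phi^k(z)\in Q_{s_k}$ for $0\le k\le n$.
\end{Lemma}

\begin{proof}
A {\em crossing} of $Q_s$ is a path in $Q_s$ that joins its vertical sides. On $Q$, the first coordinate of $H$ is at most $-4$ where $|x|=1$ and at least $4$ where $|x|=3$, and the second lies in $[-3,3]$. So $\Phi$ takes any crossing to a path in the strip $|y|<4$ that joins $\{x<-3\}$ to $\{x>3\}$. Such a path contains a crossing of $Q_+$ and a crossing of $Q_-$. Start with a crossing of $Q_{s_0}$ and pass to a subpath $n$ times.
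\end{proof}

\begin{Lemma}\label{kick}
There is a smooth function $V$ of compact support on $\R\times\T$ such that the time-one map $\Phi_0$ of the equation $\ddot x=V_x(x,t)$, written in the coordinates $x$ and $y=x-\dot x$, satisfies $|\Phi_0-H|<1$ on $Q$.
\end{Lemma}

\begin{proof}
Take $V(x,t)=U(x)\psi(t)$. Here $U$ has compact support and $U'(x)=2x^2-2x-10$ on $[-3,3]$, while $\psi\ge0$ has integral $1$ and support in $[0,\delta]$. For $t\in[0,\delta]$ the velocity changes by at most $\max|U'|$. Hence on this interval $x$ changes by $O(\delta)$, and so $\dot x$ changes by $U'(x(0))+O(\delta)$, uniformly for initial data in $Q$. For $t\in[\delta,1]$ the velocity is constant. As $\delta\to0$ the time-one map therefore converges uniformly on $Q$ to
\[(x,\dot x)\mapsto\bigl(x+\dot x+U'(x),\ \dot x+U'(x)\bigr).\]
In the coordinates $(x,y)$ this is $H$. Fix $\delta$ small enough.
\end{proof}

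We keep this $V$ from now on. Choose any smooth metric of revolution
\[g_0=dr^2+\rho(r)^2d\theta^2,\qquad |r|\le R,\quad\theta\in\T,\]
on $M=S^2$, with poles at $r=\pm R$, such that $\rho=1$ for $|r|\le1$ and $r\rho'(r)<0$ for $|r|>1$. The sphere then consists of the flat {\em band} $B=\{|r|\le1\}$ and two {\em caps}. Let $g_\ep=g_0$ on the caps, and on $B$ let
\[g_\ep=dr^2+\frac{d\theta^2}{w},\qquad w(r,\theta)=1-2\ep^2V(r/\ep,\theta).\]
For small $\ep>0$ this is a smooth metric on $S^2$.

For any metric $g$ on $S^2$ we put $I(v)=g(v,\partial_\theta)$. For $g_0$ this is the Clairaut integral. The geodesic flow of $g_\ep$ over $B$ has Hamiltonian $\frac12(\dot r^2+wI^2)$, so its unit speed geodesics satisfy
\begin{equation}\label{geod}
\ddot r=-\tfrac12w_rI^2,\qquad\dot\theta=wI,\qquad\dot I=-\tfrac12w_\theta I^2,\qquad\dot r^2+wI^2=1.
\end{equation}

\begin{Proposition}\label{entropy}
For every sufficiently small $\ep>0$, all metrics in some neighbourhood of $g_\ep$ have $h_{top}>1/2$.
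\end{Proposition}

\begin{proof}
In the variable $x=r/\ep$, equations (\ref{geod}) read
\[\ddot x=V_xI^2,\qquad\dot\theta=(1-2\ep^2V)I,\qquad\dot I=\ep^2V_\theta I^2.\]
To $(x,y)\in Q$ associate the unit speed geodesic with initial data $r=\ep x$, $\dot r=\ep(x-y)$, $\theta=0$ and $\dot\theta>0$. It has $I(0)=1+O(\ep^2)$. As $\ep\to0$, the solution $(x,\dot x,\theta,I)$ converges, uniformly on $Q$ and for $0\le t\le2$, to the solution with $I=1$, $\theta=t$ and $\ddot x=V_x(x,t)$. By Lemma \ref{kick}, for small $\ep$:
\begin{enumerate}
\item[(a)] these geodesics stay in the interior of $B$ and have $\dot\theta>3/4$ for $0\le t\le2$;
\item[(b)] the map $\Phi:Q\to\R^2$ that records $(x,\,x-\dot x)$ at their first return to the meridian $\theta=0$ is continuous and satisfies $|\Phi-H|<1$.
\end{enumerate}
Fix such an $\ep$. Since $Q$ is compact, (a) and (b) also hold for every metric $g$ near $g_\ep$.

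For such a metric, Lemma \ref{henon} provides one geodesic for each sequence of signs $s_0,\dots,s_n$. It meets the meridian $\theta=0$ at successive times $0=t_0<\dots<t_n\le4n/3$, with $s_kr(t_k)\ge\ep$. Suppose that two of these geodesics stay within a small distance $\delta$ of each other for $0\le t\le4n/3$. Let their $k$-th meeting times be $t_k\le t_k'$. Their coordinates $\theta$, lifted to $\R$, both start at $0$ and so differ by $O(\delta)$ on $[0,t_k]$. By (a) we get $t_k'-t_k=O(\delta)$, and hence the $k$-th meeting points are $O(\delta)$ apart. The constants do not depend on $k$ or $n$. If $\delta$ is small compared with $\ep$, the two sequences of signs must agree.

We thus have $(4n/3,\delta)$-separated sets with $2^{n+1}$ elements for all $n$, and $h_{top}\ge\frac34\log2>\frac12$.
\end{proof}

\section{\em The main theorem}

We shall use the following result from \cite{Mo}. An embedding $\Psi$ of an annulus $\T\times J$ into $\T\times\R$ is called {\em exact} if the form $\Psi^*(I\,d\theta)-I\,d\theta$ is exact.

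\begin{Twist}
Let $J$ be a nondegenerate compact interval and $\Theta:J\to\R$ a smooth function whose derivative does not vanish. Every exact embedding $\T\times J\to\T\times\R$ that is sufficiently $C^\infty$-close to $(\theta,I)\mapsto(\theta+\Theta(I),I)$ maps onto itself the graph of some continuous function $\T\to J$.
\end{Twist}

Moser's hypothesis is that graphs meet their images. This follows from exactness, since by Stokes' theorem a graph and its image cannot bound an annulus of positive area.

For a metric $g$ on $S^2$, let $\Sigma$ be the set of unit vectors based on the circle $r=-1$ that point into the band. It is transverse to the geodesic flow and has coordinates $(\theta,I)$. For $g_0$ and $g_\ep$ these identify $\Sigma$ with $\T\times(-1,1)$. Let $\Psi_g$ be the first return map to $\Sigma$, wherever it is defined.

Consider first $g_0$. Along a geodesic, $I$ is constant and $\dot r^2=1-I^2/\rho^2$. Since $\rho'\ne0$ in the open caps, a geodesic with $|I|<1$ passes back and forth between them, crossing the band each time. By rotational symmetry,
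\[\Psi_{g_0}(\theta,I)=(\theta+\Theta(I),\,I)\]
for some smooth $\Theta:(-1,1)\to\R$. On each of $(-1,0)$ and $(0,1)$, the function $\Theta$ differs by a constant from the total change of $\theta$ between returns. Now $\theta$ is monotone along the geodesic, and the two passages through the band alone contribute $4I/\sqrt{1-I^2}$. So $\Theta$ is unbounded at both ends, and $\Theta'$ is nonzero at points arbitrarily close to $1$ and to $-1$.

Fix a nonempty compact set $K\subset S^2\setminus B$ and a number $a$ with $\max_K\rho<a<1$. Choose nondegenerate compact intervals $J_-\subset(-1,-a)$ and $J_+\subset(a,1)$ on which $\Theta'$ does not vanish. Choose $c<1$ so that $A=\T\times[-c,c]$ contains both annuli $\T\times J_\pm$.

The next lemma is the reason for our choice of $g_\ep$.

\begin{Lemma}\label{across}
For small $\ep$ the metric $g_\ep$ has the following properties:
\begin{enumerate}
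\item[(i)] the return map is defined on $A$, with return time greater than $1$;
\item[(ii)] the forward orbit of every unit vector based in $K$ meets $\Sigma$, and first does so at a point with $|I|<a$.
\end{enumerate}
Moreover $\Psi_{g_\ep}\to\Psi_{g_0}$ in the $C^\infty$ topology on $A$ as $\ep\to0$.
\end{Lemma}

\begin{proof}
As long as $wI^2<1$ we can parametrize a geodesic in $B$ by $r$, and (\ref{geod}) becomes
\begin{equation}\label{cross}
\frac{d\theta}{dr}=\pm\frac{wI}{\sqrt{1-wI^2}},\qquad
\frac{dI}{dr}=\mp\frac{w_\theta I^2}{2\sqrt{1-wI^2}},
\end{equation}
where $\pm$ is the sign of $\dot r$. No $r$-derivative of $w$ occurs here, and $\partial_\theta^k(w-1)=O(\ep^2)$ for each $k\ge0$. So on compact subsets of $\T\times(-1,1)$, and uniformly in $r$, the right-hand sides and each of their derivatives in $(\theta,I)$ converge to those for $w=1$. These are the only derivatives that enter the variational equations of (\ref{cross}), of any order. By Gronwall's inequality, on any compact subset of $\T\times(-1,1)$ the two maps that carry $(\theta,I)$ across the band are defined for small $\ep$ and converge in the $C^\infty$ topology to those of $g_0$.

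The passages through the caps are smooth maps that preserve $I$ and do not depend on $\ep$. Composing the four maps proves the convergence. It also proves (i), because the band has width $2$. A unit vector based in $K$ has $|I|\le\max_K\rho<a$, and its orbit crosses the band at most once before it reaches $\Sigma$. This gives (ii).
\end{proof}

\begin{Lemma}\label{slow}
Let $\eta>0$. For every sufficiently small $\ep>0$ and every metric $g$ in some neighbourhood of $g_\ep$, there is a constant $C$ such that
\[\|d\phi_t(v)\|\le Ce^{\eta t}\quad\text{for all } v\in\pi^{-1}(K)\text{ and } t\ge0.\]
\end{Lemma}

\begin{proof}
Measure tangent vectors to $\T\times\R$ with the norm $\lambda|d\theta|+|dI|$, where $\lambda>0$ is so small that on $A$
\[\|d\Psi_{g_0}\|\le1+\lambda\max_{[-c,c]}|\Theta'|<e^\eta.\]
Let $\mathcal N$ be a $C^\infty$-open neighbourhood of $\Psi_{g_0}|_A$ consisting of embeddings with $\|d\Psi\|<e^\eta$. Take it so small that Moser's theorem applies to its exact members on both annuli $\T\times J_\pm$. By Lemma \ref{across}, for small $\ep$ we have (i), (ii) and $\Psi_{g_\ep}\in\mathcal N$. Fix such an $\ep$. These three properties concern compact families of geodesic segments that meet the circle $r=-1$ transversally, so they also hold for every $g$ near $g_\ep$.

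Let $X$ be the generator of the geodesic flow of such a metric $g$. The flow preserves the contact form $\alpha_v(\xi)=g(v,d\pi\,\xi)$, which satisfies $\alpha(X)=1$ and restricts to $I\,d\theta$ on $\Sigma$. Hence $\Psi_g^*(I\,d\theta)=I\,d\theta+d\tau$, where $\tau$ is the return time, and $\Psi_g$ is exact. Moser's theorem gives an invariant graph in each of $\T\times J_\pm$. Let $W\subset A$ be the closed annulus between them. Its image is a compact annulus with the same boundary, so $\Psi_g(W)=W$. Therefore
\[\|d\Psi_g^n(z)\|\le e^{\eta n}\quad\text{for all } z\in W\text{ and } n\ge0.\]

It remains to pass to the flow. Let $\tau_n$ be the time of the $n$-th return of $z\in W$, so that $\tau_n\ge n$ by (i). The map $d\phi_{\tau_n}(z)$ takes $X$ to $X$ and $\ker\alpha$ to $\ker\alpha$. Projection along $X$ identifies $\ker\alpha$ with $T\Sigma$, and identifies $d\phi_{\tau_n}(z)|_{\ker\alpha}$ with $d\Psi_g^n(z)$. This projection and its inverse are bounded over the compact set $W$. Thus $\|d\phi_{\tau_n}(z)\|\le C_1e^{\eta\tau_n}$, with $C_1$ independent of $z$ and $n$.

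Finally, $W$ contains $\T\times[-a,a]$. By (ii) and compactness, every orbit segment starting over $K$ consists of a possibly empty segment of the kind just considered and at most two segments of uniformly bounded duration. The latter only affect the constant.
\end{proof}

We can now prove the theorem of Burns and Paternain, in the following form.

\begin{Theorem}\label{main}
Let $K$ be a compact subset of $S^2\setminus B$ and let $0<\eta<1/2$. For every sufficiently small $\ep>0$ there is an open neighbourhood $\mathcal U$ of $g_\ep$ such that, for all $g\in\mathcal U$ and all $p\in K$,
\[\limsup_{T\to\infty}\frac1T\log n_T(p,q)\le
\limsup_{T\to\infty}\frac1T\log\int_{S^2}n_T(p,q')\,dq'\le\eta<\frac12<h_{top}\]
for almost every $q\in S^2$. In addition, $h_{top}(S_p)\le\eta$.
\end{Theorem}

\begin{proof}
Intersect the neighbourhoods given by Proposition \ref{entropy} and Lemma \ref{slow}, and apply Proposition \ref{count}.
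\end{proof}

Take for $K$ the union of two closed discs about the poles. By Fubini's theorem, every metric in $\mathcal U$ has $\sigma(p,q)<h_{top}$ for almost all $(p,q)$ in $K\times S^2$, a set of positive measure. So Questions I and II have negative answers. Moreover $\sigma_p<h_{top}$ and $h_{top}(S_p)<h_{top}$ throughout the open set $\operatorname{int}K$.

The caps may be as long as we like. Hence $K$ can carry a fraction of the area arbitrarily close to $1$, and then the pairs with $\sigma(p,q)\le\eta$ fill at least that fraction of $S^2\times S^2$.

Lastly, setting $I=0$ in (\ref{geod}) shows that the meridians are geodesics of $g_\ep$. So $g_\ep$ has positive entropy, while the geodesics through a pole are all simple, closed and of equal length. This also recovers the conclusion of the two-dimensional example in \cite[Section 3]{BP}.

\end{document}
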